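\documentclass[11pt]{article}
\usepackage[top = 2 cm, bottom = 2.3 cm, left = 2.5 cm, right = 1.8 cm]{geometry}
\usepackage{cite, amssymb, amsmath}

\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Rm}{{\cal R}}

\begin{document}

\title{General covariance in singular coordinates and sources\\ at the Schwarzschild horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been claimed that coordinate transformations which are only continuous at the Schwarzschild horizon generate delta-like sources there, and are therefore forbidden by Einstein's hole argument. We show that distributional curvature is covariant under every homeomorphism which, together with its inverse, is of class $W^{1,1}$ and preserves sets of measure zero. The original metric is assumed to be Lipschitz and the new one to be of Geroch--Traschen class; the new metric may be discontinuous and the Jacobian matrix unbounded. Across null hypersurfaces continuity of the transformation is enough, so it can neither create nor remove a source on the horizon. The class $W^{1,1}$ cannot be enlarged to bounded variation: an explicit transformation of that kind turns the Schwarzschild solution into a $C^1$ metric with a non-zero source.
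\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

General covariance is a statement about a class of coordinate transformations, and for non-smooth fields the choice of this class matters. Thin shells, shocks and impulsive waves require metrics whose curvature is a distribution. The standard class of such metrics is that of Geroch and Traschen \cite{GT, LM}: the metric and its inverse are locally bounded, and the first derivatives are locally square integrable. The usual proof that curvature is a tensor differentiates the transformation three times. The theory of junctions works with transformations that are $C^1$ and piecewise $C^3$, or $C^{1,1}$ \cite{Lake, MS, RT}.

The question is relevant to Einstein's hole argument \cite{hole}, which identifies two metrics related by a transformation of a vacuum region. This identification presupposes that the transformation leaves the source unchanged. Gogberashvili \cite{Gog} has argued that transformations of class $C^0$ violate this condition. He concludes that the coordinates used to cross the Schwarzschild horizon, and a Heaviside term in the Regge-Wheeler variable, place a fictive delta-like source on it. For the usual horizon-crossing coordinates this cannot be right, since the metric is analytic in them, and a regularization in Schwarzschild coordinates also finds no source on the horizon \cite{HS}. But these facts concern particular charts. They do not tell us whether some other singular transformation can change the source.

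The closest general results concern the regularity of isometries. A $C^1$ isometry between $C^1$ metrics is of class $C^2$ \cite{Hartman, CH}. In Riemannian signature, rougher metrics can be treated with harmonic coordinates \cite{Taylor}. In Lorentzian signature, Braun \cite{Braun} recently proved that a locally bi-Lipschitz, time-orientation-preserving isometry between $C^{k,\alpha}$ metrics is of class $C^{k+1,\alpha}$. Sbierski \cite{Sbierski} proved that two Lipschitz extensions of a globally hyperbolic spacetime, in which a common inextendible causal curve has an end point, agree near that point up to the boundary. For continuous extensions this fails \cite{CS}. In all these theorems both metrics are at least H\"older continuous, and the Jacobian matrix is assumed or shown to be bounded. In the Geroch--Traschen class neither property is available. Because the Lorentz group is not compact, bounds on the two metrics do not bound the Jacobian matrix.

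In this paper the question is settled for transformations from a locally Lipschitz metric to an arbitrary Geroch--Traschen metric, without symmetry assumptions. It is shown that a homeomorphism which, with its inverse, has locally integrable first derivatives and preserves sets of measure zero, automatically has locally integrable second derivatives. It transforms the connection by the classical law and the distributional curvature as a tensor. If the transformation is singular only on null hypersurfaces, no condition on its derivatives is needed there. Thus the effect claimed in \cite{Gog} does not occur on the horizon, in any continuous coordinates in which the metric is of Geroch--Traschen class. Fictive sources do exist, however, for transformations just outside our class.

The paper is organized as follows. In Sec.~\ref{Setting} the classes of metrics and transformations are defined. In Sec.~\ref{Wave} the transformation law of the connection is derived from the wave equation, statement (A). In Sec.~\ref{Hole} covariance of the curvature is proved, statement (B), and applied to the hole argument. In Sec.~\ref{Horizon} singularities on null hypersurfaces are removed, statement (C), and the Heaviside term is examined. In Sec.~\ref{Fictive} examples show the limits of these results. Sec.~\ref{Concl} contains the conclusions.

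%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Singular metrics and singular coordinates} \label{Setting}

All our statements are local. We work on open sets $X, Y \subset \mathbb{R}^4$ with coordinates $x^\mu$ and $y^i$, and use the signature $(+,-,-,-)$. The sign $\lesssim$ denotes an inequality up to a constant that is uniform on compact sets, and ``a.e.'' means almost everywhere.

The set $Y$ carries a locally Lipschitz Lorentzian metric $h_{ij}$, whose Christoffel symbols $\gamma^k_{ij}$ are therefore locally bounded. Metrics with thin shells are included. The main example is a chart of the Kruskal manifold,
\begin{equation} \label{Kruskal}
ds^2 = \frac{4r_S^3}{r}\, e^{-r/r_S}\, dU dV - r^2 d\Omega^2~, \qquad UV = \left(1 - \frac{r}{r_S}\right) e^{r/r_S}~,
\end{equation}
whose horizon consists of the null hypersurfaces $U = 0$ and $V = 0$. The Schwarzschild time is not defined on them. The logarithms in the familiar transformations express this fact; the Kruskal, Eddington-Finkelstein, Lema\^{\i}tre and Gullstrand-Painlev\'e charts are smoothly related to one another across the future horizon.

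A metric $g_{\mu\nu}$ on $X$ is called \emph{regular} if it is of Geroch--Traschen class:
\begin{equation} \label{regular}
g_{\mu\nu},\ g^{\mu\nu} \in L^\infty_\loc~, \qquad \partial_\lambda g_{\mu\nu} \in L^2_\loc~.
\end{equation}
Its Christoffel symbols $\Gamma^\lambda_{\mu\nu}$ belong to $L^2_\loc$. We write $dv_g = \sqrt{|g|}\,d^4x$.

A \emph{test tensor} is a tensor field with compact support and components in $W^{1,2}\cap L^\infty$. Test tensors are said to converge if they are uniformly bounded, are supported in a fixed compact set, and converge both a.e.\ and in $W^{1,2}$. The mollifications of a test tensor converge to it. By dominated convergence, multiplication by a fixed function in $W^{1,2}_\loc \cap L^\infty_\loc$ preserves test tensors and their convergence.

The Riemann tensor of a regular metric acts on test tensors $\tau_\alpha{}^{\beta\mu\nu}$, antisymmetric in $\mu\nu$, by
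\begin{equation} \label{Riemann}
\langle \Rm[g], \tau \rangle = 2\int \left[ -\Gamma^\alpha_{\nu\beta}\, \partial_\mu \left(\sqrt{|g|}\, \tau_\alpha{}^{\beta\mu\nu}\right) + \Gamma^\alpha_{\mu\lambda}\Gamma^\lambda_{\nu\beta} \sqrt{|g|}\, \tau_\alpha{}^{\beta\mu\nu} \right] d^4x~.
\end{equation}
For smooth $g$ this equals $\int \Rm^\alpha{}_{\beta\mu\nu}\tau_\alpha{}^{\beta\mu\nu} dv_g$. The functional (\ref{Riemann}) is continuous on test tensors. It is therefore determined by its values for smooth $\sqrt{|g|}\,\tau$, which define the distributional curvature of \cite{GT, LM}.

For a symmetric tensor $s$, denote its trace reverse by
\begin{equation} \label{bar}
\bar s^{\mu\nu} = s^{\mu\nu} - \frac 12\, g^{\mu\nu} s^\lambda{}_\lambda~.
\end{equation}
In four dimensions this operation is an involution. The Einstein tensor is defined by $\langle G[g], s\rangle = \langle \Rm[g], \tau\rangle$ with $\tau_\alpha{}^{\beta\mu\nu} = \delta_\alpha^{[\mu}\, \bar s^{\nu]\beta}$.

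A homeomorphism $\Phi : X \to Y$ is called \emph{admissible} if $\Phi$ and $\Psi = \Phi^{-1}$ belong to $W^{1,1}_\loc$ and map sets of measure zero to sets of measure zero. The last condition is what allows one to transform fields that are defined only a.e. Every locally bi-Lipschitz homeomorphism is admissible. Put
\begin{equation}
J^i_\mu = \partial_\mu \Phi^i~, \qquad \Lambda = \Big(\sum_{i,\mu} (J^i_\mu)^2\Big)^{1/2}~.
\end{equation}
Up to a set of measure zero, $X$ is a countable union of sets on which $\Phi$ agrees with a $C^1$ map, and the same holds for $Y$ and $\Psi$. Consequently $D\Psi\circ\Phi = J^{-1}$ a.e., and the usual formula for changing variables in an integral is valid \cite{Hajlasz}.

In Secs.~\ref{Wave} and \ref{Hole} we assume that $\Phi$ is admissible and that the transformed metric
\begin{equation} \label{pullback}
g_{\mu\nu} = (\Phi^*h)_{\mu\nu} = h_{ij}(\Phi)\, J^i_\mu J^j_\nu
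\end{equation}
is regular. Then $\Phi$ carries $dv_g$ to $dv_h$, and $|\det J|$ is locally bounded above and away from zero. Hence the spaces $L^p_\loc$ are the same in both coordinate systems. From $J^{-1} = g^{-1}J^Th$ and $J = h^{-1}(J^{-1})^Tg$ we also obtain
\begin{equation} \label{comparable}
1 \lesssim \Lambda \lesssim |J^{-1}| \lesssim \Lambda~.
\end{equation}
At this stage $\Lambda$ is only known to be locally integrable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The wave equation and the connection} \label{Wave}

We cannot differentiate (\ref{pullback}) in the classical way, since $J$ is not known to have derivatives. Instead we use the fact that a smooth function of the new coordinates solves a wave equation in the old ones. The Riemannian argument of \cite{Taylor} starts similarly, from the Laplace equation. Here the missing derivative will come from conservation of energy and momentum, in place of elliptic regularity.

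Put $A^{ij} = \sqrt{|h|}\,h^{ij}$ and $P = \partial_i A^{ij}\partial_j = \sqrt{|h|}\,\Box_h$. For $a \in C_c^\infty(X)$ define
\begin{equation} \label{wF}
w = a\circ\Psi~, \qquad F = \sqrt{|h|}\,(\Box_g a)\circ\Psi~.
\end{equation}
Both functions have compact support, $w \in W^{1,1}\cap L^\infty$, and $F \in L^2$ by (\ref{regular}). Let $\zeta\in C_c^\infty(Y)$ and $u = \zeta\circ\Phi \in W^{1,1}\cap L^\infty$. We integrate by parts in $Y$, change variables, and integrate by parts in $X$:
\begin{equation} \label{weak}
\int w\, P\zeta\, d^4y = -\int g^{\mu\nu}\partial_\mu a\, \partial_\nu u\, dv_g = \int u\, \Box_g a\, dv_g = \int F\zeta\, d^4y~.
\end{equation}

We need Friedrichs' commutator lemma (\cite{Hormander}, Lemma 17.1.5). It states that, for Lipschitz $A$ and $f\in L^2$, the difference $A\,\partial_i f_\epsilon - (A\,\partial_i f)_\epsilon$ tends to zero in $L^2$, where the subscript denotes mollification. Applied to the first derivatives of a function $v$, it gives
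\begin{equation} \label{Friedrichs}
v \in W^{1,2}_\loc~, \quad Pv \in L^2_\loc \qquad \Longrightarrow \qquad Pv_\epsilon \to Pv \quad \text{in } L^2_\loc~.
\end{equation}

Let us show that $w \in W^{1,2}$. The argument is the standard duality proof of uniqueness. It uses only that $w, F\in L^2$ and that the first and last terms of (\ref{weak}) are equal. By a partition of unity for $a$, we may assume that $w$ and $F$ are supported in a small ball. After a linear change of coordinates and a modification outside this ball, $A$ is a Lipschitz matrix on $\mathbb{R}^4$, uniformly close to the Minkowski matrix and constant outside a compact set.

For compactly supported $f \in L^2$, the equation $Pv = f$ has retarded and advanced solutions in $W^{1,2}_\loc$. They are supported in $\mathrm{supp} f + {\cal C}$ and $\mathrm{supp} f - {\cal C}$ respectively, where ${\cal C} = \{2y^0 \geq |\vec y|\}$. Indeed, one solves the equation with mollified coefficients and passes to a weak limit; the constant in the energy inequality depends only on the Lipschitz bound of $A$ and on the time interval.

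Let $w'$ be a retarded solution with source $F$, and let $v$ be an advanced solution with source $f \in C_c^\infty$. The supports of $w - w'$ and $v_\epsilon$ meet in a fixed compact set. So (\ref{weak}) and (\ref{Friedrichs}) give
\begin{equation}
0 = \int (w - w')\, Pv_\epsilon\, d^4y \ \longrightarrow\ \int (w - w') f\, d^4y~.
\end{equation}
Since $f$ is arbitrary, $w = w' \in W^{1,2}$. Choosing $a = x^\mu$ on an open set, we find $\Psi \in W^{1,2}_\loc$. By (\ref{comparable}),
\begin{equation} \label{L2}
\Lambda \in L^2_\loc~.
\end{equation}

Next consider the energy-momentum tensor of the scalar field $w$,
\begin{equation}
T^{ij}[w] = \nabla^i w\nabla^j w - \frac 12\, h^{ij}\, \nabla^l w\nabla_l w~.
\end{equation}
For the smooth function $w_\epsilon$ we have $\nabla_j T^{kj}[w_\epsilon] = \nabla^k w_\epsilon\, \Box_h w_\epsilon$ a.e. The Lipschitz function $\sqrt{|h|}\,T^{kj}[w_\epsilon]$ has compact support, so its derivatives have zero integral. Using (\ref{Friedrichs}) to let $\epsilon \to 0$, we obtain for each $k$
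\begin{equation} \label{conservation}
\int \left( \nabla^k w\, \Box_h w - \gamma^k_{ij}\, T^{ij}[w] \right) dv_h = 0~.
\end{equation}

Every term of (\ref{conservation}) can be transformed to $X$ pointwise:
\begin{equation}
\nabla^k w = J^k_\mu \nabla^\mu a~, \qquad \Box_h w = \Box_g a~, \qquad T^{ij}[w] = J^i_\mu J^j_\nu\, T^{\mu\nu}[a]~.
\end{equation}
The density $\tau^{\mu\nu} = \sqrt{|g|}\,T^{\mu\nu}[a]$ has the regularity of a test tensor. The Leibniz rule gives, a.e.,
\begin{equation}
\sqrt{|g|}\,\nabla^\mu a\,\Box_g a = \partial_\nu \tau^{\mu\nu} + \Gamma^\mu_{\nu\lambda}\tau^{\nu\lambda}~.
\end{equation}
Therefore (\ref{conservation}) becomes
\begin{equation} \label{linear}
\int \left[ J^k_\mu\, \partial_\nu \tau^{\mu\nu} + \left( \Gamma^\lambda_{\mu\nu} J^k_\lambda - \gamma^k_{ij}(\Phi) J^i_\mu J^j_\nu \right) \tau^{\mu\nu} \right] d^4x = 0~.
\end{equation}
By (\ref{L2}), $J\in L^2_\loc$ and the expression in parentheses is in $L^1_\loc$. The left side is thus a continuous linear functional of the test tensor $\tau$.

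So far (\ref{linear}) is known for $\tau = \sqrt{|g|}\,\bar s$ with $s = da\, da$. By polarization it holds for the symmetric products $s = da\, db$, where $a, b \in C_c^\infty(X)$. Now use the identity
\begin{equation}
2c\, da\, db = d(ca)\, db + d(cb)\, da - dc\, d(ab)~,
\end{equation}
of the kind that expresses the Hessian in the Bakry--\'Emery calculus \cite{BE}. Taking $a = x^\mu$ and $b = x^\nu$ near the support of $c \in C_c^\infty(X)$, we obtain (\ref{linear}) for all smooth compactly supported symmetric $s_{\mu\nu}$. By continuity it holds for all symmetric test tensors $s$. Since trace reversal is an involution, $\sqrt{|g|}\,\bar s$ is then an arbitrary symmetric test density. The distribution $\partial_\nu J^k_\mu = \partial_\nu\partial_\mu\Phi^k$ is symmetric in $\mu\nu$, so we conclude that
\begin{equation} \label{Christoffel}
\partial_\nu J^k_\mu = \Gamma^\lambda_{\mu\nu} J^k_\lambda - \gamma^k_{ij}(\Phi)\, J^i_\mu J^j_\nu \ \in L^1_\loc~.
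\end{equation}
This is the classical transformation law of the connection. In particular,
\begin{equation} \label{dJ}
|\partial J| \lesssim \Lambda\, m~, \qquad m = |\Gamma| + \Lambda \in L^2_\loc~.
\end{equation}

If $g$ is more regular, so is $\Phi$. Suppose that $\Gamma \in L^p_\loc$ with $4 < p < \infty$. We use the integration by parts familiar from the Gagliardo--Nirenberg inequality. Take a ball on which $|\Phi - y_0| \leq \delta$ for some point $y_0$, and a smooth function $0\leq\phi\leq 1$ with compact support in it. Put
\begin{equation}
\Lambda_N = \min(\Lambda, N)~, \qquad I = \int \phi^p \Lambda_N^{p-2}\Lambda^2\, d^4x < \infty~, \qquad M = \phi|\Gamma| + |\partial\phi|~.
\end{equation}
Write $\Lambda^2 = \sum J^i_\mu\,\partial_\mu(\Phi^i - y_0^i)$ and integrate by parts. Then (\ref{dJ}) and H\"older's inequality give, with constants independent of $N$ and $\delta$,
\begin{equation}
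I \lesssim \delta I + \delta\int \phi^{p-1}\Lambda_N^{p-2}\Lambda M\, d^4x \leq \delta I + \delta\, I^{1-1/p}\, \|M\|_{L^p}~.
\end{equation}
Since $\Phi$ is continuous, $\delta$ can be made small by shrinking the ball. Then $I$ is bounded independently of $N$, and $\Lambda\in L^p_\loc$. By (\ref{dJ}), $\ln\Lambda \in W^{1,p}_\loc$, so $\Lambda$ is locally bounded. The regularity of the second derivatives can now be read off from (\ref{Christoffel}). We have proved the following.

\medskip\noindent
{\bf (A)} \emph{Let $h$ be a locally Lipschitz Lorentzian metric, let $\Phi$ be admissible, and let $g = \Phi^*h$ be regular. Then $\Phi \in W^{1,2}_\loc\cap W^{2,1}_\loc$, and (\ref{Christoffel}) holds. If $g \in W^{1,p}_\loc$ with $4 < p \leq \infty$, then $\Phi$ is a $C^1$ diffeomorphism of class $W^{2,p}_\loc$. If $g$ and $h$ are of class $C^1$, then $\Phi$ is of class $C^2$.}
\medskip

So, between $C^1$ metrics, the $C^2$ condition imposed in \cite{Gog} is a consequence of admissibility. For two Lipschitz metrics, (A) gives the $C^{1,1}$ regularity of \cite{Braun} without the hypotheses that $\Phi$ is bi-Lipschitz and preserves the time orientation. The H\"older metrics of \cite{Braun} that are not regular lie outside our setting.

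%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Curvature and Einstein's hole argument} \label{Hole}

Differentiating (\ref{Christoffel}) would produce terms such as $\Gamma\,\partial J$, which we have not shown to be integrable. We avoid them by writing the curvature in terms of first covariant derivatives and by truncating large boosts, in the spirit of the renormalization method of \cite{DL}.

Let $B_\alpha{}^{\mu\nu}$, antisymmetric in $\mu\nu$, and $\xi^\beta$ be test tensors, and put ${\cal B} = \sqrt{|g|}\,B$. Expanding the covariant derivatives, we find a.e.
\begin{equation}
\sqrt{|g|}\,\nabla_\mu B_\alpha{}^{\mu\nu}\, \nabla_\nu \xi^\alpha = \partial_\mu {\cal B}_\alpha{}^{\mu\nu}\partial_\nu \xi^\alpha + \Gamma^\alpha_{\nu\beta}\,\partial_\mu\left({\cal B}_\alpha{}^{\mu\nu}\xi^\beta\right) - \Gamma^\alpha_{\mu\lambda}\Gamma^\lambda_{\nu\beta}\,{\cal B}_\alpha{}^{\mu\nu}\xi^\beta~.
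\end{equation}
The first term on the right has zero integral, by antisymmetry and mollification. Comparison with (\ref{Riemann}) gives
\begin{equation} \label{first-order}
\langle \Rm[g], B\otimes \xi\rangle = -2\int \nabla_\mu B_\alpha{}^{\mu\nu}\, \nabla_\nu \xi^\alpha\, dv_g~.
\end{equation}
The same formula holds for $h$.

Fix a smooth function $0 \leq \chi\leq 1$ with $\chi = 1$ on $[0,1]$ and $\chi = 0$ on $[2,\infty)$, and put $\chi_N = \chi(\Lambda/N)$. Then $\chi_N \to 1$ a.e. By (\ref{dJ}),
\begin{equation} \label{cutoff}
|\partial \chi_N| \lesssim m\, {\bf 1}_{\{\Lambda \geq N\}} \to 0 \quad \text{in } L^2_\loc~.
\end{equation}
The chain rule and (\ref{dJ}) also show that the product of $\chi_N$ with any polynomial in $J$ and $J^{-1}$ lies in $W^{1,2}_\loc\cap L^\infty_\loc$.

For $f\in W^{1,2}_\loc(X)$ we have
\begin{equation} \label{chain}
f\circ\Psi \in W^{1,1}_\loc(Y)~, \qquad \partial_i(f\circ\Psi) = \left[(J^{-1})^\mu_i\, \partial_\mu f\right]\circ\Psi~.
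\end{equation}
This is clear for smooth $f$, and follows in general by approximation, because $J^{-1}\in L^2_\loc$.

Call a test tensor on $X$ \emph{truncated} if it vanishes a.e.\ on $\{\Lambda > N\}$ for some $N$. Its derivatives then also vanish a.e.\ on that set. In the formula for its push-forward $\Phi_*\tau$, the factors $J$ and $J^{-1}$ can be replaced by $\chi_N J$ and $\chi_N J^{-1}$. Hence (\ref{chain}) shows that $\Phi_*\tau$ is a test tensor on $Y$. The Leibniz rule and (\ref{Christoffel}) now give, as in the smooth case,
\begin{equation} \label{nabla}
\nabla^{h} (\Phi_*\tau) = \Phi_* (\nabla^{g}\tau) \quad \text{a.e.}
\end{equation}

Every truncated $\tau_\alpha{}^{\beta\mu\nu}$ is a sum of four products $B\otimes\xi$ with truncated factors. To see this, take $\xi = \phi\,\chi_N\,\partial_\beta$, with $\phi \in C_c^\infty(X)$ equal to one on the support of $\tau$. By (\ref{first-order}), (\ref{nabla}) and a change of variables,
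\begin{equation} \label{truncated}
\langle \Rm[g], \tau\rangle = \langle \Rm[h], \Phi_*\tau\rangle \qquad \text{for truncated } \tau~.
\end{equation}

It remains to remove the truncation, on both sides. For any test tensor $\tau$ on $X$, (\ref{cutoff}) shows that $\chi_N\tau \to \tau$ as test tensors. Thus
\begin{equation} \label{forward}
\langle \Rm[g], \tau\rangle = \lim_{N\to\infty}\langle \Rm[h], \Phi_*(\chi_N\tau)\rangle~.
\end{equation}
Conversely, let $\sigma$ be a compactly supported Lipschitz tensor on $Y$. Then $\chi_N\Phi^*\sigma$ is a truncated test tensor, and its push-forward is $(\chi_N\circ\Psi)\,\sigma$. This tends to $\sigma$ in $W^{1,1}$, by (\ref{cutoff}), (\ref{chain}) and $\Lambda m \in L^1_\loc$. Since $\gamma^k_{ij}$ is locally bounded, the functional (\ref{Riemann}) for $h$ is continuous in $W^{1,1}$. Therefore
\begin{equation} \label{backward}
\langle \Rm[h], \sigma\rangle = \lim_{N\to\infty}\langle \Rm[g], \chi_N\Phi^*\sigma\rangle~.
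\end{equation}
The Einstein tensor is obtained from the Riemann tensor by an algebraic covariant choice of test tensor. So (\ref{forward}) and (\ref{backward}) hold with $G$ in place of $\Rm$.

If $G[h]$ is a locally bounded function, then $|\Phi^*G[h]| \lesssim \Lambda^2 \in L^1_\loc$. Dominated convergence in (\ref{forward}) gives $G[g] = \Phi^*G[h]$. The same is true of the full Riemann tensor. Indeed, in suitable orthonormal frames, which are locally bounded together with their inverses, $J$ is a Lorentz matrix. Its singular values are thus comparable to $\Lambda, 1, 1, \Lambda^{-1}$, and its action on bivectors has norm $\lesssim\Lambda$. The Riemann tensor is a bilinear form on bivectors, so its pull-back is again $\lesssim\Lambda^2$. We arrive at the main result.

\medskip\noindent
{\bf (B)} \emph{Let $h$ be a locally Lipschitz Lorentzian metric, let $\Phi$ be admissible, and let $g = \Phi^*h$ be regular. The distributional Riemann tensors of $g$ and $h$ determine each other by (\ref{forward}) and (\ref{backward}), and so do the Einstein tensors. In particular,
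\begin{equation}
G[g] = 0 \quad \Longleftrightarrow \quad G[h] = 0~.
\end{equation}
If $G[h]$, or $\Rm[h]$, is a locally bounded function, then $G[g]$, respectively $\Rm[g]$, is its pointwise pull-back and is locally integrable.}
\medskip

This is the statement that the hole argument requires. Suppose that $G[h]$ is locally bounded and vanishes outside a closed source region $S$. Let $\Phi$ be an admissible map of $Y$ onto itself that fixes every point of $S$, with $\Phi^*h$ regular. Then $J$ is the identity matrix a.e.\ on $S$, and $\Phi$ maps the hole $Y\setminus S$ onto itself. By (B), $G[\Phi^*h] = G[h]$. No additional source appears in the hole or on its boundary, however irregular that boundary is.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The horizon and Regge-Wheeler's coordinate} \label{Horizon}

We now allow the derivatives of the transformation to behave arbitrarily near the horizon. Let $\Sigma\subset Y$ be a finite union of smooth embedded hypersurfaces, each closed in $Y$ and null for the locally Lipschitz metric $h$. Let $\Phi: X\to Y$ be a homeomorphism, and put $E = \Phi^{-1}(\Sigma)$. Assume only that $\Phi : X\setminus E\to Y\setminus\Sigma$ is admissible, for example a $C^1$ diffeomorphism, and that $\Phi^*h$ is the restriction to $X \setminus E$ of a regular metric $g$ on $X$. Nothing is assumed about the closed set $E$, not even that it has measure zero.

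Define $w$ and $F$ by (\ref{wF}). The function $w$ is continuous. Also $F\in L^2$, since the bounds on $|\det J|$ come from $g$ and $h$ and so hold up to $E$. The calculation (\ref{weak}) shows that
\begin{equation} \label{weak-2}
\int w\,P\zeta\, d^4y = \int F\zeta\, d^4y
\end{equation}
for $\zeta\in C_c^\infty(Y\setminus\Sigma)$.

We extend (\ref{weak-2}) across the hypersurfaces one at a time. Let $\zeta$ be supported in a small ball that meets the hypersurface being removed, $\rho = 0$, and none of those that remain; here $\rho$ is smooth and $d\rho\neq 0$. Put
\begin{equation}
\vartheta_\epsilon = 1 - \chi(|\rho|/\epsilon)~, \qquad q_\epsilon = P(\vartheta_\epsilon\zeta) - \vartheta_\epsilon P\zeta~.
\end{equation}
The only term of $q_\epsilon$ in which $\chi$ is differentiated twice contains the factor $A^{ij}\partial_i\rho\,\partial_j\rho$. This factor is $O(|\rho|)$, because the hypersurface is null and $A$ is Lipschitz. Hence $|q_\epsilon|\lesssim 1/\epsilon$. As $q_\epsilon$ is supported in $|\rho|\leq 2\epsilon$, it is bounded in $L^1$. For a smooth function $f$,
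\begin{equation}
\int f q_\epsilon\, d^4y = \int \vartheta_\epsilon\,(\zeta Pf - fP\zeta)\, d^4y \ \longrightarrow\ \int (\zeta Pf - fP\zeta)\, d^4y = 0~.
\end{equation}
By uniform approximation, $\int wq_\epsilon\, d^4y\to 0$ as well. Applying (\ref{weak-2}) to $\vartheta_\epsilon\zeta$ and letting $\epsilon\to 0$, we obtain it for $\zeta$. After finitely many such steps (\ref{weak-2}) holds for all $\zeta \in C_c^\infty(Y)$.

The duality argument of Sec.~\ref{Wave} now gives $w\in W^{1,2}$, and hence $\Psi\in W^{1,2}_\loc(Y)$. By (\ref{comparable}), $J$ is square integrable on $K\setminus E$ for every compact $K\subset X$.

We must still show that $\Phi$ has no singular derivative on $E$. Let $\zeta\in C^\infty(Y)$, $u = \zeta\circ\Phi$ and $b\in C_c^\infty(X)$. The equation $Pw = F$ can be tested with $\zeta\cdot(b\circ\Psi)\in W^{1,2}$. Choose $a = x^\lambda$ near the support of $b$. Since $\Sigma$ has measure zero, a change of variables gives
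\begin{equation}
\int_{X\setminus E}\left[ u\,\partial_\mu\left(b\sqrt{|g|}\,g^{\mu\lambda}\right) + b\sqrt{|g|}\,g^{\mu\lambda}\,\partial_\mu u\right] d^4x = 0~.
\end{equation}
By mollification this holds for all compactly supported $b \in W^{1,2}\cap L^\infty$. Substitute $b = \phi\, g_{\lambda\kappa}/\sqrt{|g|}$, with $\phi\in C_c^\infty(X)$, and sum over $\lambda$:
\begin{equation} \label{parts}
\int_{X\setminus E}\left(u\,\partial_\kappa\phi + \phi\,\partial_\kappa u\right) d^4x = 0~.
\end{equation}
For $\zeta = 1$ this says that the indicator function of $X\setminus E$ has zero distributional gradient. The set $X\setminus E$ is open and dense, so $E$ has measure zero. For $\zeta = y^i$, (\ref{parts}) then says that $\Phi\in W^{1,2}_\loc(X)$. As $E$ and $\Sigma$ both have measure zero, $\Phi$ and $\Psi$ preserve sets of measure zero. This proves the following.

\medskip\noindent
{\bf (C)} \emph{Let $h$ be locally Lipschitz, and let $\Sigma$ be a finite union of smooth null hypersurfaces as above. Let $\Phi$ be a homeomorphism that is admissible away from $\Phi^{-1}(\Sigma)$, and suppose that $\Phi^*h$ extends to a regular metric $g$. Then $\Phi$ is admissible everywhere, and (A) and (B) hold. In particular, if $h$ is the Kruskal metric and $\Sigma$ its horizon, then $G[g] = 0$ and $\Rm[g]$ is locally integrable.}
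\medskip

The same conclusion holds at the horizons of the Kerr metric, or of any smooth vacuum solution.

The transformations covered by (C) need not be Lipschitz. For example, near the bifurcation sphere of (\ref{Kruskal}) take
\begin{equation} \label{boost}
(U,V)\mapsto (e^\lambda U, e^{-\lambda}V)~, \qquad \lambda = \ln\ln\frac 1\ell~, \qquad \ell = \sqrt{U^2+V^2}~,
\end{equation}
a Lorentzian analogue of the spiral of \cite{CH}; compare also \cite{CS}. We have $\ell\,|d\lambda| = 1/\ln(1/\ell)$. So for small $\ell$ the map moves points monotonically along the boost orbits and is a homeomorphism. It preserves $r$ and replaces $dUdV$ by $(dU + Ud\lambda)(dV - Vd\lambda)$. The new metric is continuous, and its derivatives are $O\big(1/(\ell\ln(1/\ell))\big)$, which is square integrable. It is thus regular and has no source, although $\Lambda$ grows like $\ln(1/\ell)$.

Let us turn to the Heaviside term proposed in \cite{Gog},
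\begin{equation} \label{tortoise}
r^* = r + r_S\ln\left|\frac{r}{r_S} - 1\right| + C\,H(r - r_S)~.
\end{equation}
Without this term, the advanced time $v = t + r^*$ brings the metric to the form
\begin{equation} \label{EF}
ds^2 = \left(1 - \frac{r_S}{r}\right)dv^2 - 2\,dv\,dr - r^2d\Omega^2~.
\end{equation}
The extra term shifts $v$ by $C$ in the exterior only, and so changes the way the exterior is attached to the interior. For constant $C$ the shift is an isometry, and the metric is again (\ref{EF}).

A physical effect appears when $C$ is a smooth function of the angles $\omega^A$. This is a known case of the soldering freedom of null shells \cite{BI, BO}, and we recall the short calculation. Put $\rho = r - r_S$. For $\rho\leq 0$ keep (\ref{EF}). For small $\rho\geq 0$ write (\ref{EF}) in coordinates $(v_+, r, \omega_+)$ and substitute
\begin{equation}
v_+ = v - C - \frac{\rho}{2r_S^2}\,D^AC\,D_AC~, \qquad \omega_+^A = \omega^A + \frac{\rho}{r_S^2}\,D^AC~,
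\end{equation}
where $D$ is the derivative on the unit sphere. At $\rho = 0$ both sides give $-2\,dv\,d\rho - r_S^2d\Omega^2$. The glued metric $h$ is therefore locally Lipschitz, and $\rho = 0$ is null. The component $h_{vA}$ vanishes for $\rho < 0$ and equals $-\rho\,\partial_AC/r_S + O(\rho^2)$ for $\rho > 0$. With square brackets denoting jumps, the Ricci tensor has the component
\begin{equation} \label{shell}
\Rm_{\rho A} = \left[\gamma^\rho_{A\rho}\right]\delta(\rho) = -\frac 12\left[\partial_\rho h_{vA}\right]\delta(\rho) = \frac{\partial_AC}{2r_S}\,\delta(\rho)~.
\end{equation}

By (C), this result does not depend on the chart used to obtain it. Take any continuous coordinates on the glued spacetime that are admissible off the horizon and give a regular metric. Then the Einstein tensor vanishes in these coordinates exactly when $C$ is locally constant. The constant in (\ref{tortoise}) never produces a source, while the shell (\ref{shell}) cannot be transformed away.

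%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fictive sources} \label{Fictive}

We now show that a continuous transformation can create a source if its derivative is a measure instead of a function. Write the Schwarzschild metric in the Gullstrand-Painlev\'e form
\begin{equation} \label{GP}
ds^2 = dT^2 - \left|d\vec y + \nabla\varphi\, dT\right|^2~, \qquad \varphi = 2\sqrt{r_S\, r}~, \qquad r = |\vec y|~,
\end{equation}
and work near a point with $T = 0$ and $r > 0$, which may lie on the horizon.

Let $Z$ be a Cantor set in a short interval around $T = 0$, whose $k$-th stage consists of $2^k$ intervals of length proportional to $2^{-k}/(k+1)$. It has measure zero. Let $c(T)$ be a small positive multiple of its Cantor function, which increases by the same amount on each interval of a given stage. Then $c$ is monotone, locally constant off $Z$, and H\"older continuous with every exponent below one. Its distributional derivative $c'$ is a non-zero measure on $Z$.

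Fix a unit vector $\vec e$. Define $\vec z(T,\vec x)$ and $\Phi$ by
\begin{equation} \label{Cantor}
\partial_T\vec z = -\nabla\varphi\big(\vec z + c(T)\,\vec e\,\big)~, \qquad \vec z(0,\vec x) = \vec x~, \qquad \Phi(T,\vec x) = \big(T,\ \vec z + c(T)\,\vec e\,\big)~.
\end{equation}
The function $\vec z$ and all its spatial derivatives are of class $C^1$, and $\vec x\mapsto\vec z$ is a diffeomorphism for each $T$. So $\Phi$ is a homeomorphism onto its image, and a smooth diffeomorphism where $T\notin Z$. Both $\Phi$ and its inverse have locally bounded variation and are H\"older continuous with every exponent below one. By Fubini's theorem both preserve sets of measure zero. The only condition of admissibility that fails is membership in $W^{1,1}_\loc$.

For $T\notin Z$ we have $d\vec y + \nabla\varphi\,dT = \partial_k\vec z\, dx^k$. The transformed metric is therefore
\begin{equation} \label{Gauss}
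ds^2 = dT^2 - q_{kl}\,dx^kdx^l~, \qquad q_{kl} = \partial_k\vec z\cdot\partial_l\vec z~,
\end{equation}
and it is of class $C^1$ everywhere. From (\ref{Cantor}), with $\vec y = \vec z + c\,\vec e$,
\begin{equation}
\partial_Tq_{kl} = -2\,(\partial_i\partial_j\varphi)(\vec y)\,\partial_kz^i\,\partial_lz^j~, \qquad \frac 12\, q^{kl}\partial_Tq_{kl} = -(\Delta\varphi)(\vec y)~.
\end{equation}
For a metric of the form (\ref{Gauss}), $\Rm_{TT}$ equals $-\partial_T(\frac 12 q^{kl}\partial_Tq_{kl})$ plus a term quadratic in $\partial_Tq$. Since $c$ is continuous and monotone, the chain rule shows that $\Rm_{TT}$ is the sum of $(\vec e\cdot\nabla\Delta\varphi)\,c'$ and a continuous function. This function vanishes for $T\notin Z$, where the metric is locally the Schwarzschild one, and so it vanishes everywhere. Using $\Delta\varphi = \frac 32\sqrt{r_S}\,r^{-3/2}$, we find
\begin{equation} \label{fictive}
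\Rm_{TT} = -\frac 94\,\frac{\sqrt{r_S}}{r^{7/2}}\,(\vec e\cdot\vec y)\,c'(T) \neq 0~.
\end{equation}
Thus the Einstein tensor of (\ref{Gauss}) is not zero, although the metric satisfies (\ref{pullback}) a.e.\ with a vacuum $h$. In (B) the class $W^{1,1}$ cannot be replaced by bounded variation, by H\"older continuity, or by both together.

The Lipschitz condition on $h$ in (A) is also sharp. The following example uses the mechanism of Sbierski's H\"older counterexample \cite{Sbierski}, an exchange of two null directions. For $1/2 < \alpha < 1$ take
\begin{equation}
ds^2 = dx\,\big(2\,dt - |t|^\alpha dx\big) - dy^2 - dz^2~, \qquad x\mapsto 2\int_0^t\frac{dt'}{|t'|^\alpha} - x~.
\end{equation}
This metric is regular, and belongs to $C^{0,\alpha}$ and to $W^{1,p}_\loc$ for $p < 1/(1-\alpha)$. The map is an admissible involution and an isometry. But $\Lambda$ behaves like $|t|^{-\alpha}$ near $t = 0$, so the map is neither in $W^{1,2}_\loc$ nor in $W^{2,1}_\loc$. Hence (A) fails if the Lipschitz class is replaced by any H\"older class with exponent below one, or by $W^{1,p}$ with any finite $p$.

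%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion} \label{Concl}

We have shown that the Einstein equations, read as equations between distributions, are covariant under a class of transformations much wider than $C^2$, $C^{1,1}$ or bi-Lipschitz. For a Lipschitz metric it is enough that the transformation is admissible and that the new metric is of Geroch--Traschen class. On null hypersurfaces continuity of the transformation suffices. The concern of \cite{Gog}, that a $C^0$ transformation can alter the source, is justified for maps like (\ref{Cantor}), whose derivative has a Cantor part. It is not justified for maps that are singular only on the horizon. A source there is a property of the spacetime, as in (\ref{shell}), and the constant Heaviside term in the Regge-Wheeler variable does not supply one.

Two cases are not covered. We do not treat transformed metrics outside the Geroch--Traschen class, such as metrics with a jump across a hypersurface, for which the curvature in general needs a separate definition. We also do not know whether the covariance of curvature in (B) persists when neither metric is Lipschitz; the last example shows only that (A) does not.

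%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
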